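# A Tower Law for One-Shot Lossy Source Coding with Hidden Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In lossy source coding, the rate needed for a single symbol exceeds the asymptotic rate by at most a logarithm. This paper determines what replaces the logarithm when the encoder observes the source in $T$ stages and, between stages, must take actions that the decoder does not see. If the asymptotic rate is $r$ and the distortion may grow by $\epsilon$, the worst-case one-shot rate is a tower of $T-1$ exponentials with $\Theta(r/\epsilon)$ on top. The upper bound uses a nested Poisson functional representation. The lower bound uses a block code in which all letters take the same actions. We deduce that random coding bounds with any fixed number of letters can miss the true rate by a tower, and that no causal version of the strong functional representation lemma holds. We also show that lookahead can reduce the rate exponentially in lossy compression with actions.

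## I. Introduction

The strong functional representation lemma (SFRL) of Li and El Gamal [1], which builds on [2], [3], generates any $Y$ from $X$ and an independent $Z$ so that
$$H(Y|Z)\le I(X;Y)+\log(I(X;Y)+1)+4.$$
It implies that long blocks are nearly unnecessary in lossy source coding, since one symbol can be described with about $R(D)+\log(R(D)+1)+6$ bits on average. The lemma has since been sharpened [4]. It also gives a logarithmic gap in sequential coding and rate-limited control, where the decoder produces the actions [5].

How far does this agreement between one-shot and asymptotic rates extend? Consider an agent that makes an observation, acts, makes another observation, and so on, and that sends one report at the end. The receiver sees only the report. The agent would like to act so that a short report suffices. A jointly controlled fleet of such agents achieves some asymptotic rate per agent. Can a single agent do almost as well?

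We show that it cannot, and we find the size of the gap. Let $\Delta_T(r,\epsilon)$ be the largest one-shot rate at distortion $D+\epsilon$, over all $T$-stage problems whose asymptotic rate at distortion $D$ is at most $r$. For $T=1$ it is at most $r+\log(r+1)+6$. For $T\ge2$ we prove
$$\Delta_T(r,\epsilon)=\mathrm{tow}_{T-1}\big(\Theta(r/\epsilon)\big),$$
where $\mathrm{tow}_j$ is the $j$-fold exponential and the implied constants are absolute. Thus each hidden action costs one exponentiation. For example, there is a three-stage problem with asymptotic rate at most $68$ bits and one-shot rate at least $2^{256}$ bits.

The SFRL ties single-letter random coding rates to one-shot rates, so our lower bound also applies to those rates. Our upper bound can be read as a converse, since it turns one-shot impossibility results into asymptotic ones. We use both directions, and apply them to the problem of compression with actions introduced by Zhao, Chia and Weissman [6].

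Single-letter achievability bounds are known to be strictly suboptimal in several networks [7], [8], [9]. Here the loss occurs on a single noiseless link, and we determine its worst-case order. In two-party communication complexity, amortized communication equals information cost [10], and the one-shot cost can be exponentially larger [11]. To our knowledge, no tower-type gap between one-shot and asymptotic rates was known.

Two of our ideas have precedents. Feder, Kushilevitz, Naor and Nisan [12] let one random choice serve many instances of a problem. In our block code the shared choice depends on the observations, so common randomness cannot replace it. Our upper bound uses a tree of simulated futures, as in the sparse sampling algorithm of Kearns, Mansour and Ng [13], but our tree serves as a codebook.

Section II states the results and describes the one-shot code, whose analysis is completed in Appendix A. Section III proves the lower bound. Section IV treats single-letter bounds, and Section V treats compression with actions.

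### Notation

Logarithms are to base $2$. We write $[a]=\{1,\dots,a\}$ and $X^t=(X_1,\dots,X_t)$. Bold letters denote vectors indexed by the letters of a block, and $L(M)$ is the length of a binary string $M$. Let $\mathrm{tow}_0(x)=x$ and $\mathrm{tow}_{j+1}(x)=2^{\mathrm{tow}_j(x)}$.

## II. Tower Law

A *$T$-stage problem* consists of finite alphabets, kernels $p(x_t|x^{t-1},u^{t-1})$ for $t\in[T]$, and a distortion function $d(x^T,u^{T-1},y)\in[0,1]$. At stage $t$ the encoder observes $X_t$ and, if $t<T$, chooses an action $U_t$. After stage $T$ it sends a message, and the decoder outputs $Y$.

A code of blocklength $n$ runs $n$ copies of the system, called *letters*, side by side. Given everything before stage $t$, the entries of $\mathbf X_t=(X_{t,1},\dots,X_{t,n})$ are independent, and each follows the kernel applied to the past of its own letter. The two terminals share unlimited common randomness $Z$, which may include any private randomness.

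- The action vector $\mathbf U_t$ is a function of $(Z,\mathbf X^t)$.
- The message $M$ is a function of $(Z,\mathbf X^T)$, and is prefix-free for each value of $Z$.
- The reconstruction $\mathbf Y$ is a function of $(Z,M)$.

Let $R_n(D)$ be the infimum of $\mathsf E[L(M)]/n$ over codes whose expected distortion, averaged over the letters, is at most $D$. The *one-shot rate* is $R_1(D)$, and the *asymptotic rate* is $R(D)=\inf_nR_n(D)$. For $T=1$ the latter is Shannon's rate-distortion function. Define
$$\Delta_T(r,\epsilon)=\sup R_1(D+\epsilon),$$
where the supremum is over all $T$-stage problems and all $D$ with $R(D)\le r$.

**Theorem 1 (Tower law).** *For $T\ge2$, $r\ge1$, $0<\epsilon\le1/8$ and $r/\epsilon\ge1200$,*
$$\mathrm{tow}_{T-1}\Big(\frac r{160\epsilon}\Big)\le\Delta_T(r,\epsilon)\le\mathrm{tow}_{T-1}\Big(\frac{40r}\epsilon\Big).$$

Letting $\epsilon\to0$ shows that some slack in the distortion is necessary. Already for $T=2$, the condition $R(D)\le1$ gives no bound on $R_1(D)$.

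Theorem 1 follows from the next two results.

**Theorem 2.** *For every $T$-stage problem, every $D$ and every $\epsilon\in(0,1]$,*
$$R_1(D+\epsilon)\le\mathrm{tow}_{T-1}\big(8(R(D)+4)/\epsilon\big).$$
*A deterministic fixed-length code achieves this bound.*

**Theorem 3.** *Let $T\ge2$, $b\ge8$ and $n_0\ge1$ be integers, and let $\gamma\in(0,1]$ and $\delta>0$. There is a $T$-stage problem, with independent observations that are unaffected by the actions, such that*
$$R(\delta)\le\gamma(8b+4),\qquad R_n(\gamma/4)\ge\gamma\,\mathrm{tow}_{T-1}(b)\quad\text{for all }n\le n_0.$$

*Proof of Theorem 1.* The upper bound is Theorem 2, since $8(r+4)\le40r$.

For the lower bound, apply Theorem 3 with $\delta=\epsilon$, $\gamma=8\epsilon$ and $b=\lfloor r/(72\epsilon)\rfloor\ge16$. Then $R(\epsilon)\le72\epsilon b\le r$. Also $\gamma\ge1/(9(b+1))\ge2^{-b/2}$, so
$$R_1(2\epsilon)\ge2^{-b/2}\,\mathrm{tow}_{T-1}(b).$$
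Since $2^{x-y}\ge x/y$ for $x\ge y\ge2$, the ratio $\mathrm{tow}_j(b)/\mathrm{tow}_j(b/2)$ is at least $2^{b/2}$ for every $j\ge1$. Hence $R_1(2\epsilon)\ge\mathrm{tow}_{T-1}(b/2)$, and $b/2\ge r/(160\epsilon)$. ∎

The code for Theorem 2 is built from the Poisson functional representation, which we use in the following form.

**Lemma 1** ([1, Appendix A]). *Let $P\ll Q$. Let $\tilde W_1,\tilde W_2,\dots$ be i.i.d. with law $Q$, and let $\tau_1\le\tau_2\le\cdots$ be an independent Poisson process of rate $1$. Put $K=\arg\min_j\tau_j\frac{dQ}{dP}(\tilde W_j)$. Then $\tilde W_K\sim P$ and $\mathsf E[\log K]\le D(P\|Q)+2$.*

The encoder cannot select a reconstruction before its last observation. Instead it selects a *menu* of reconstructions, and acts so as to keep the whole menu usable.

**Definition 1 (Nested Poisson functional representation).** Fix a code of blocklength $n$ and positive integers $N_1,\dots,N_T$. Write $H_t=(Z,\mathbf X^t)$, with $H_0=Z$.

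Define the conditional law of the menu $W_t$ given $H_t$ backward in $t$. Let $W_T=\mathbf Y$. Given $H_{t-1}$, let $W_{t-1}$ be a list of $N_t$ i.i.d. entries with law $P_{W_t|H_{t-1}}$. This is the law obtained by running the block code for one more stage and then drawing $W_t$ given $H_t$. Thus $W_t$ is a tree with $m_t=N_{t+1}\cdots N_T$ leaves, each of which is a reconstruction vector. We call the resulting joint law of $(H_t,W_t)$ *nominal*.

The one-shot code has common randomness $(Z,W_0,J)$, where $J\sim\mathrm{Unif}[n]$ is independent of $(Z,W_0)$. The encoder treats the real system as letter $J$ and simulates the other letters. Given $J=i$, it does the following at stage $t$, using the nominal conditional laws.

1. It sets $X_{t,i}$ equal to the real observation.
2. It extends the list $W_{t-1}$ by fresh samples from $Q=P_{W_t|H_{t-1}}$, and applies Lemma 1 with $P=P_{W_t|H_{t-1},X_{t,i}}$ and a fresh Poisson process. This gives an index $K_t$, and the selected entry becomes $W_t$.
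3. It draws the other entries of $\mathbf X_t$ from their conditional law given $(H_{t-1},X_{t,i},W_t)$.
4. If $t<T$, it takes the action $U_{t,i}$ prescribed by the block code.

If $K_t\le N_t$ for all $t$, the encoder sends $(K_1,\dots,K_T)$, which is the address of a leaf of $W_0$. Otherwise it sends an arbitrary address. The decoder outputs entry $J$ of the addressed leaf.

**Example 1.** Let $T=2$, and let the block code have rate $\rho$. The codebook consists of $N_1$ menus of $N_2$ reconstructions each. The first observation selects a menu and an action, and the second selects an item from that menu. The second choice needs $\log N_2$ of order $\rho$. A menu can carry $N_2$ times as much information as one item, so the first choice needs $\log N_1$ of order $N_2\rho$.

*Sketch of the proof of Theorem 2.* The menu $W_t$ has entropy at most $m_tn\rho$ given $Z$. On average, therefore, it carries at most $m_t\rho$ bits about the new observation of one letter. By Lemma 1, overflow at stage $t$ is unlikely once $\log N_t$ is much larger than $m_t\rho$. Each step backward then exponentiates the number of leaves. The details are in Appendix A. ∎

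## III. Lower Bound on the One-shot Rate

We now prove Theorem 3. Put $b_T=b$ and $b_{t-1}=2^{b_t}$, so that $b_1=\mathrm{tow}_{T-1}(b)$. For a large integer $k$, let
$$p_t=2^{-2b_t},\qquad q_t=2^{k(2b_t+1)},\qquad\mathcal L_t=[q_t]^2.$$
We use a directed graph with layers $\mathcal L_1,\dots,\mathcal L_T$, in which every vertex of $\mathcal L_{t-1}$ has $q_t$ successors in $\mathcal L_t$. Let $\ell=16n_0b_1$ and $\kappa=3^T2^\ell$, neither of which depends on $k$. The next lemma says that the graph can be sparse on all small sets.

**Lemma 2.** *For all large $k$, the graph can be chosen with the following property. Let $2\le t\le T$, and let $S\subseteq\mathcal L_t$ have size at most $\kappa$. Then each $v\in S$ can be given a set $\phi(v)\subseteq\mathcal L_{t-1}$ of size at most $3$, so that every $u\in\mathcal L_{t-1}$ has at most $b_{t-1}$ successors $v\in S$ with $u\notin\phi(v)$.*

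The proof is in Appendix B. Fix such a graph.

Let $B_t\subseteq\mathcal L_t$ contain each vertex independently with probability $p_t$, and call its elements *open*. Let $\Theta\sim\mathrm{Bern}(\gamma)$, and call the letter *active* if $\Theta=1$. All these variables are independent. The observations are $X_1=(\Theta,B_1)$ and $X_t=B_t$ for $t\ge2$. The actions are vertices $U_t\in\mathcal L_t$, and the reconstruction is a vertex $Y\in\mathcal L_T$, which we also write as $U_T$. The distortion is $1$ if the letter is active and $(U_1,\dots,U_T)$ is not a path of open vertices. Otherwise it is $0$.

*Proof of Theorem 3.* We first give a good block code, and then rule out short ones.

**A code in which all letters follow one path.** Let $n=\lceil k/(2\gamma)\rceil$. At stage $1$ the encoder chooses a vertex that is open in every active letter. At each later stage it chooses a successor of the previous vertex that is open in every active letter. If there is no such vertex, it chooses arbitrarily. It uses the chosen vertices for all $n$ letters, and sends the last one.

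The rate is $(\log|\mathcal L_T|)/n\le\gamma(8b+4)$. The probability that more than $k$ letters are active tends to $0$ as $k\to\infty$. If at most $k$ are active, the search at stage $t$ fails with probability at most
$$(1-p_t^k)^{q_t}\le e^{-2^k}.$$
Hence the distortion is at most $\delta$ when $k$ is large enough.

**Short codes.** Suppose that a code of blocklength $n\le n_0$ has distortion at most $\gamma/4$ and $\mathsf E[L(M)]\le\gamma nb_1$. We show that its reconstruction nearly identifies its first action, which leads to a contradiction.

Fix a value $z$ of $Z$ and a letter $i$. Let $G_T$ be the set of values of $Y_i$ produced by messages of length at most $\ell$, so that $|G_T|\le2^\ell$. For $t=T,\dots,2$, let $\phi_t$ be given by Lemma 2 for $S=G_t$, and put $G_{t-1}=\bigcup_{v\in G_t}\phi_t(v)$. All these sets have size at most $\kappa$.

For $y\in G_T$, let $\Lambda(y)\subseteq\mathcal L_1$ be the set reached from $y$ by applying $\phi_T,\dots,\phi_2$ in turn. For other $y$, put $\Lambda(y)=\emptyset$. Then $|\Lambda(y)|\le3^{T-1}$. The sets $G_t$ and the maps $\phi_t$ and $\Lambda$ depend only on $(z,i)$.

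Let $J\sim\mathrm{Unif}[n]$ be independent of everything else, and condition on $\Theta_J=1$. Consider three kinds of bad events.

- Letter $J$ has distortion $1$. This has probability at most $1/4$.
- $L(M)>\ell$. By Markov's inequality this has probability at most $\mathsf E[L(M)]/(\gamma\ell)\le1/16$.
- For some $t\ge2$, the vertex $U_{t-1,J}$ has a successor $v\in G_t\cap B_{t,J}$ with $U_{t-1,J}\notin\phi_t(v)$.

In the third case there are at most $b_{t-1}$ candidates for $v$, and they are determined before $B_{t,J}$ is seen. So this event has probability at most
$$\sum_{t=2}^Tb_{t-1}p_t=\sum_{t=2}^T2^{-b_t}\le\frac1{128}.$$

If no bad event occurs, then $U_{T,J}\in G_T$. Backward induction gives $U_{t-1,J}\in\phi_t(U_{t,J})\subseteq G_{t-1}$ for each $t\ge2$. Thus $\Lambda(Y_J)$ contains the open vertex $U_{1,J}$. It follows that
$$\mathsf P\{\Lambda(Y_J)\cap B_{1,J}\ne\emptyset\mid\Theta_J=1\}>2/3.$$

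If $B_{1,J}$ were independent of $(Y_J,Z,J)$, the same event would have probability at most $3^{T-1}p_1$. The data processing inequality for relative entropy therefore gives
$$I(B_{1,J};Y_J,Z,J\mid\Theta_J=1)\ge\tfrac23(2b_1-2T)-1>b_1,\tag1$$
where the last step uses $b_1\ge8T$.

On the other hand, the sets $B_{1,i}$ are independent of one another and of $(Z,\boldsymbol\Theta)$. Hence
$$\begin{aligned}
\gamma\,I(B_{1,J};Y_J,Z,J\mid\Theta_J=1)&\le\frac1n\sum_{i=1}^nI(B_{1,i};M,Z,\boldsymbol\Theta)\\
&\le\frac1nI(\mathbf B_1;M\mid Z,\boldsymbol\Theta)\le\frac{\mathsf E[L(M)]}n\le\gamma b_1.
\end{aligned}$$
This contradicts (1). ∎

**Remark 1.** The alphabets in this construction are very large. This is unavoidable, because $\lceil\log|\mathcal Y|\rceil$ bits achieve any feasible distortion in one shot. The graph is obtained by the probabilistic method, and we do not know an explicit one.

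**Remark 2.** The stages can be viewed as the nodes of a line network, in which node $t$ observes $X_t$ and produces a local output $U_t$. If the earlier links are unconstrained, Theorem 1 gives the worst-case one-shot cost of the last link.

## IV. Single-letter Bounds

For $T=1$, one mutual information gives both the achievability and the converse. We show that for $T\ge2$ the natural extension of each can be arbitrarily far from $R(D)$.

### A. Achievability

Layered random coding selects one auxiliary codeword at each stage. Its rate is
$$R_{\rm in}(D)=\inf\sum_{t=1}^TI(X^t;Q_t|Q^{t-1}).$$
The infimum is over kernels $P_{Q_t|X^t,Q^{t-1}}$ on Polish spaces and functions $U_t=f_t(X^t,Q^t)$ and $Y=g(Q^T)$ with expected distortion at most $D$. Let $R_{\rm in}^{(n)}(D)$ be the $n$-letter version, obtained by treating $n$ letters as one and dividing by $n$.

**Proposition 1.** *For every $T$-stage problem,*
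$$R(D)\le R_{\rm in}(D)\le R_1(D)\le R_{\rm in}(D)+T\log(R_{\rm in}(D)+1)+5T.$$

*Proof.* Write $I_t=I(X^t;Q_t|Q^{t-1})$. The conditional SFRL [1, Section II] gives $Z_t$, independent of $(X^t,Q^{t-1})$, such that $Q_t$ is a function of $(X^t,Q^{t-1},Z_t)$ and
$$H(Q_t|Q^{t-1},Z_t)\le I_t+\log(I_t+1)+4.$$
Use independent $Z_1,\dots,Z_T$ as common randomness, and concatenate prefix-free descriptions of $Q_1,\dots,Q_T$. This proves the last inequality. Applying it to $n$ letters with product kernels, and letting $n\to\infty$, proves the first.

For the middle inequality, take a one-shot code and put $Q_1=Z$ and $Q_T=M$, with the other auxiliaries constant. If $T=1$, put $Q_1=(Z,M)$. The sum is then $I(X^T;M|Z)\le\mathsf E[L(M)]$. ∎

**Corollary 1.** *For all integers $T\ge2$, $b\ge8$ and $n_0\ge1$, there is a $T$-stage problem with*
$$R(1/4)\le8b+4,\qquad R_{\rm in}^{(n)}(1/4)\ge\tfrac12\mathrm{tow}_{T-1}(b)\quad\text{for all }n\le n_0.$$

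*Proof.* Use Theorem 3 with $\gamma=1$ and $\delta=1/4$, and put $w=\mathrm{tow}_{T-1}(b)$. Proposition 1, applied to $n$ letters, gives
$$w\le R_{\rm in}^{(n)}+T\log(R_{\rm in}^{(n)}+1)+5T.$$
Since $w\ge256$ and $T\le\log w$, we have $T(\log w+5)<w/2$. Hence $R_{\rm in}^{(n)}\ge w/2$. ∎

### B. Converse

Suppose the observations are unaffected by the actions. The usual single-letterization gives
$$R(D)\ge R_{\rm out}(D)=\inf I(X^T;Y),$$
where the infimum is over randomized causal strategies with distortion at most $D$. Theorem 2 yields a converse that can be stronger by an unbounded factor.

**Proposition 2.** *For every integer $m\ge4$, there is a two-stage problem with*
$$R_{\rm out}(0)\le3,\qquad R_1(1/2)\ge\frac{m-3}{16},\qquad R(1/4)\ge\frac1{32}\log\frac{m-3}{16}-4.$$

*Proof.* Let $q=2^m$. Let $X_1$ be a uniformly random function $\alpha:\mathbb F_q\to\mathbb F_q$. It specifies $q$ lines in the plane, namely $y=\sigma x+\alpha(\sigma)$ for $\sigma\in\mathbb F_q$. Let $X_2$ be an independent, uniformly random subset of $\mathbb F_q$ of size $q/4$. The action is a slope $\sigma$, and the reconstruction is a point $(x,y)$. The distortion is $0$ if the point lies on the chosen line and $x\in X_2$. Otherwise it is $1$.

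Choose $\sigma$ uniformly, and then choose $x$ uniformly in $X_2$. This strategy has zero distortion, and $x$ carries $2$ bits about $(X_1,X_2)$. The number $N$ of the $q$ lines through a given point is binomial with parameters $q$ and $1/q$. Given $x$, the coordinate $y$ therefore carries
$$\mathsf E[N\log N]\le\log\mathsf E[N^2]\le1$$
further bit, by Jensen's inequality and $\mathsf EN=1$. Thus $R_{\rm out}(0)\le3$.

Now take a one-shot code with expected length $\lambda$ and distortion at most $1/2$. The message is longer than $8\lambda$ with probability at most $1/8$. For each value of $Z$, the remaining messages produce at most $2^{8\lambda}$ points. Any two of these lie together on one of the $q$ lines with probability at most $1/q$. If no two do, then the chosen line contains at most one of the points, and the first coordinate of that point belongs to $X_2$ with probability $1/4$. Therefore
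$$\frac12\le\frac18+\frac{2^{16\lambda}}q+\frac14,$$
which gives $\lambda\ge(m-3)/16$. The last claim follows from Theorem 2 with $D=\epsilon=1/4$. ∎

This example also rules out a causal SFRL. Suppose that $Z$ is independent of $(X_1,X_2)$, and that $U_1=f(X_1,Z)$ and $Y=g(X_1,X_2,Z)$ reproduce the strategy above. Then $H(Y|Z)\ge(m-3)/16-1$, although $I(X_1,X_2;Y)\le3$.

## V. Compression with Actions

In the model of [6], an action encoder observes an i.i.d. state sequence $S^n$ and chooses actions $A^n$. A memoryless channel $p(o|a,s)$ produces $O^n$, which a compressor describes to a decoder. We consider the case with no side information and no action cost. The action encoder is *noncausal* if it sees all of $S^n$, and *causal* if $A_i$ depends only on $S^i$.

For lossless reconstruction, [6] shows that the noncausal rate is $\min[I(V;S)+H(O|V)]$, where $A=f(S,V)$. The causal rate is the same minimum with $V$ independent of $S$. Applying the SFRL to $(S,V)$ shows that the causal rate is at most $r+\log(r+1)+4$, where $r$ is the noncausal rate. So lookahead is worth very little.

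For lossy reconstruction, [6, Theorem 3] shows that the causal rate is
$$R_{\rm c}(D)=\min I(O;\hat O|V),$$
with $V$ independent of $S$, $A=f(S,V)$, and $\hat O$ drawn from a kernel $p(\hat o|o,v)$. The noncausal rate $R_{\rm nc}(D)$ is left open there. The next result determines the order of the largest gain from lookahead.

**Corollary 2.** *For distortion functions with values in $[0,1]$ and for $\epsilon\in(0,1]$,*
$$R_{\rm c}(D+\epsilon)\le2^{8(R_{\rm nc}(D)+4)/\epsilon}.$$
*Conversely, for every integer $b\ge8$ and every $\delta>0$, there is an instance with*
$$R_{\rm nc}(\delta)\le8b+4,\qquad R_{\rm c}(1/4)\ge2^{b-1}.$$
*In this instance the two-layer rate $\min[I(V;S)+I(O;\hat O|V)]$, with $V$ allowed to depend on $S$, is also at least $2^{b-1}$ at distortion $1/4$.*

*Proof.* Consider the two-stage problem with $X_1=S$, $U_1=A$ and $X_2=O$. Every noncausal code is a block code for it, so $R(D+\eta)\le R_{\rm nc}(D)$ for all $\eta>0$. Theorem 2 then gives a deterministic one-shot code with a fixed codebook and distortion at most $D+\epsilon$, using slack $\epsilon-\eta$. The compressor can choose the best codeword from $O$ alone. Used letter by letter, this is a causal code. Letting $\eta\to0$ proves the first claim.

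For the second claim, use the problem of Section III with $T=2$ and $\gamma=1$. Put $S=B_1$ and $A=U_1$, and let the channel output be
$$O=(A,\ \mathbf 1\{A\in S\},\ B_2).$$
The distortion is a function of $O$ and $\hat O=Y$. In the block code of Section III, the second vertex depends only on the channel outputs, so $R_{\rm nc}(\delta)\le8b+4$.

Any choice in either minimum is admissible for $R_{\rm in}$, with $Q_1=V$ and $Q_2=\hat O$, and has the same value there. Both minima are therefore at least $R_{\rm in}(1/4)$, which is at least $2^{b-1}$ by the proof of Corollary 1. ∎

## Appendix

### A. Proof of Theorem 2

We may assume $R(D)<\infty$. Fix a code of some blocklength $n$, with distortion at most $D$ and rate $\rho\le R(D)+1$. Put $a=\lceil2(R(D)+3)/\epsilon\rceil$. Starting from $m_T=1$, define
$$N_t=2^{am_t^2},\qquad m_{t-1}=N_tm_t,\qquad t=T,\dots,1.$$
We use the code of Definition 1. For the analysis, the encoder continues with the selected entry even when $K_t>N_t$.

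**Distribution.** We claim that, given $J=i$, the pair $(H_t,W_t)$ held by the encoder has the nominal law. This is true for $t=0$. Assume it for $t-1$.

Letter $i$ of $H_{t-1}$ consists of the real observations, and the real actions are those that the block code prescribes for this letter. So the next real observation has law $P_{X_{t,i}|H_{t-1}}$, and it is conditionally independent of $W_{t-1}$ given $H_{t-1}$. Given $(H_{t-1},X_{t,i})$, the extended list is therefore i.i.d. with law $P_{W_t|H_{t-1}}$. By Lemma 1, the selected entry has law $P_{W_t|H_{t-1},X_{t,i}}$. Step 3 supplies the remaining conditional law, which proves the claim.

For $t=T$, the claim says that $W_T$ is the reconstruction of the block code on the input $H_T$. Thus entry $J$ of $W_T$ has expected distortion at most $D$.

**Overflow.** By backward induction on $t$, each leaf of $W_t$ has conditional law $P_{\mathbf Y|H_t}$ given $H_t$. Hence
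$$H(W_t|Z)\le m_tH(\mathbf Y|Z)\le m_tn\rho.$$
The entries of $\mathbf X_t$ are conditionally independent given $H_{t-1}$, so
$$\sum_{i=1}^nI(W_t;X_{t,i}|H_{t-1})\le I(W_t;\mathbf X_t|H_{t-1})\le H(W_t|Z)\le m_tn\rho.$$
Lemma 1, averaged over $(J,H_{t-1},X_{t,J})$, gives $\mathsf E[\log K_t]\le m_t\rho+2$. By Markov's inequality,
$$\mathsf P\{K_t>N_t\}\le\frac{m_t\rho+2}{am_t^2}\le\frac{R(D)+3}{am_t}.$$
Since $m_{t-1}\ge2m_t$, we have $\sum_{t=1}^T1/m_t\le2$. The probability of any overflow is therefore at most $\epsilon$.

If there is no overflow, the addressed leaf is $W_T$. As $d\le1$, the distortion of the one-shot code is at most $D+\epsilon$.

**Length.** Every message has $\log m_0$ bits. Put $s_t=4am_t^2\ge4$. Then
$$s_{t-1}=s_t2^{s_t/2}\le2^{s_t},$$
and $s_T=4a$. Hence
$$\log m_0=am_1^2+\log m_1\le s_1\le\mathrm{tow}_{T-1}(4a),$$
where $4a\le8(R(D)+4)/\epsilon$.

Finally, represent all the common and private randomness by one seed, and fix a value of the seed whose distortion is at most the average. The resulting code is deterministic and has the same length. ∎

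### B. Proof of Lemma 2

Fix $t\ge2$, and write $q=q_t$ and $h=b_{t-1}$. Take $k$ so large that $3\kappa^2\le q^{1/8}$. For each $u\in\mathcal L_{t-1}$, choose an independent, uniformly random function $f_u:[q]\to[q]$. Let the successors of $u$ be the points $(j,f_u(j))$ for $j\in[q]$. Any $m$ specified edges are then all present with probability at most $q^{-m}$.

Write $e(A,S)$ for the number of edges from $A\subseteq\mathcal L_{t-1}$ to $S\subseteq\mathcal L_t$. Call $(A,S)$ *dense* if
$$1\le|A|\le3|S|\le3\kappa\quad\text{and}\quad e(A,S)\ge h|A|+3|S|.$$
A given pair with sizes $(a,s)$ is dense with probability at most
$$(as/q)^{ha+3s}\le q^{-7(ha+3s)/8}.$$
So the probability that a dense pair exists is at most
$$\sum_{a,s\ge1}\big(|\mathcal L_{t-1}|\,q^{-7h/8}\big)^a\big(q^{-5/8}\big)^s.$$
Here $|\mathcal L_{t-1}|=2^{2k(2h+1)}\le2^{5kh}$ and $q\ge2^{17k}$. Both bases are therefore at most $1/4$, and the sum is at most $1/9$. Fix a choice with no dense pair.

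We claim that
$$e(A,S)\le h|A|+3|S|\qquad\text{for all }A\text{ and all }|S|\le\kappa.\tag2$$
Suppose that (2) fails for some pair. Delete from $A$ every vertex with at most $h$ successors in $S$. The inequality still fails, so $A$ and $S$ are nonempty. If $|A|\le3|S|$, the pair is dense. Otherwise, any $3|S|$ vertices of $A$ send at least $3|S|(h+1)$ edges to $S$, and so form a dense pair with $S$. Either case is a contradiction.

Now fix $S$ with $|S|\le\kappa$. Give $h$ slots to each vertex of $\mathcal L_{t-1}$ and $3$ slots to each vertex of $S$. By (2), the endpoints of any set of edges into $S$ have at least as many slots as the set has edges. Hall's theorem then assigns every edge into $S$ to a distinct slot at one of its endpoints.

Let $\phi(v)$ be the set of vertices $u$ such that the edge $(u,v)$ is assigned to $v$. Then $|\phi(v)|\le3$. An edge $(u,v)$ with $u\notin\phi(v)$ is assigned to $u$, so each $u$ has at most $h$ such edges. ∎
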